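\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\kk}{\Bbbk}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\tZ}{\widetilde{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\Br}{\operatorname{Bar}}
\newcommand{\kh}{\operatorname{Kh}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Diff}{\operatorname{Diff}}
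\newcommand{\hocolim}{\operatorname*{hocolim}}

\title{Equivariant Khovanov homology of links with arbitrary symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct equivariant Khovanov homology for a link invariant under any group of orientation-preserving diffeomorphisms of $S^3$. No symmetric diagram is needed, so free periods and non-cyclic groups are included. For periodic links we recover Politarczyk's theory. The invariant comes from a diagram-independent Khovanov complex, on which the topological group of diffeomorphisms of the link acts homotopy coherently. We also obtain a skein spectral sequence. Finally, for finite groups we prove functoriality under equivariant cobordisms up to equivariant isotopy, over $\Z$ if the group preserves their orientations and over $\F_2$ in general.
\end{abstract}

\maketitle

\section{Introduction}

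Let a group $G$ act on $S^3$ by orientation-preserving diffeomorphisms. A \emph{$G$-link} is a link $L$ preserved by $G$ as a set. If $G=\Z_m$ acts by rotations about an axis disjoint from $L$, the link is called \emph{periodic}, and the symmetry can be drawn in a planar diagram. Many other symmetries cannot be drawn in this way. Examples are free actions of $\Z_m$ with $m>2$, actions of $\Z_p\times\Z_p$ with $p$ odd, and the free action of the binary icosahedral group.

Extending work of Chbili \cite{Chb}, Politarczyk \cite{Pol} made the Khovanov complex of a periodic diagram into a complex of $\Z[\Z_m]$-modules and proved that its hyper-Ext groups are invariants of the periodic link. This was lifted to spectra in \cite{BPS,SZ}. Theories for strongly invertible and involutive links were developed in \cite{LW,San24,San26,BDMS25}. Each of these constructions starts from a diagram preserved by the group. For a general symmetry, functoriality of Khovanov homology gives an action on homology, at least up to sign \cite{Jac,MWW,CFNT}. Such an action does not determine the Ext groups unless the order of the group is invertible. As for surfaces, Borodzik, Dai, Mallick and Stoffregen associate maps to equivariant movies of involutive links \cite{BDMS25}. In \cite{BDMS26} they find equivariant movie moves for cobordisms without isolated fixed points, as a first step towards isotopy invariance.

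In this paper we remove all hypotheses on the action from Politarczyk's construction and invariance theorem. We associate to $L$ a complex $\CC(L)$, homotopy equivalent to its Khovanov complex, on which all orientation-preserving diffeomorphisms act strictly functorially (Theorem~\ref{thm:main}). This gives equivariant Khovanov homology for every $G$-link and every coefficient ring. It agrees with the diagrammatic theory for periodic links, and the action on homology is the one given by Reidemeister moves. Moreover, the action extends to a homotopy coherent action of the \emph{topological} group $\Diff^+(S^3,L)$ (Theorem~\ref{thm:diff}). Everything is done over $\Z[h,t]$, so the deformations of Lee and Bar-Natan are included.

Next, we extend the skein spectral sequence to all finite groups (Theorem~\ref{thm:skein}), and we prove functoriality. For finite $G$, an invariant oriented cobordism induces a morphism in the derived category of the group ring which depends only on its equivariant isotopy class (Theorem~\ref{thm:cob}). This holds over $\Z$ when $G$ preserves the orientation of the surface, and over $\F_2$ always. Fixed points of any kind are allowed. We do not compare these morphisms equivariantly with the movie maps of \cite{BDMS25}, and we do not treat higher homotopies between cobordisms.

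The method is to regard the crossings of a diagram as framed arcs attached to $L$, and to order all diagrams of $L$ by inclusion of their sets of crossings. This ordered set is contractible. Comparable diagrams are related by a filtered equivalence which is unique up to sign and has no higher ambiguity. We take the homotopy colimit.

Several ingredients are borrowed. Proving functoriality by showing that $\pm1$ are the only automorphisms is an idea of Khovanov and Bar-Natan \cite{Kho,BN}. Morrison, Walker and Wedrich \cite{MWW} use the filtration by the cube of resolutions to treat the sweep-around move. Fixing signs with Lee's generators is due to Sano \cite{San21}. Gluing objects which have no negative self-extensions goes back to \cite{BBD}. For braids and Soergel bimodules, a related coherence theorem is proved in \cite{LMRSW}.

Section~\ref{sec:marked} studies links with marked crossings. Section~\ref{sec:equiv} contains the construction. The skein spectral sequence and cobordisms are treated in Sections~\ref{sec:skein} and~\ref{sec:cob}. Section~\ref{sec:ex} gives applications to torus knots and to links in lens spaces. The homological algebra is collected in the appendix.

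\section{Khovanov complex of a marked link}\label{sec:marked}

All diffeomorphisms of $S^3=\R^3\cup\{\infty\}$ are assumed to preserve its orientation. Links are oriented, but symmetries need not preserve their orientations.

Let $\kk=\Z[h,t]$ and let $A=\kk[x]/(x^2-hx-t)$ be the Frobenius algebra with
\[
\epsilon(1)=0,\qquad \epsilon(x)=1,\qquad \Delta(1)=1\otimes x+x\otimes 1-h\,1\otimes1 .
\]
The generators $1,x$ have quantum degrees $1,-1$, and $h,t$ have degrees $-2,-4$. A \emph{state} $v$ of a diagram $D$ is a set of crossings, namely those which receive the $1$-smoothing. If $r(v)$ is the number of resulting circles, the Khovanov complex is
\[
C(D)=\bigoplus_v A^{\otimes r(v)}\otimes\Lambda^{\mathrm{top}}\Z^v,\qquad d=\sum_{c\notin v}(\text{saddle at }c)\otimes(-\wedge c),
\]
with the usual grading shifts. These depend on the orientation of $L$ only through the total linking number. They are therefore unchanged if the orientation is replaced by its image under a diffeomorphism of $(S^3,L)$. Setting $h=t=0$ gives ordinary Khovanov homology. The part of top quantum degree in the summand of $v$ is infinite cyclic; let $1_v$ denote a generator.

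We use two results of Bar-Natan on the bracket $[T]$ of a tangle diagram.
\begin{itemize}
\item[(B1)] Brackets are compatible with planar composition. A movie of an oriented tangle cobordism induces a chain map, whose homotopy class up to sign depends only on the isotopy class of the cobordism rel boundary \cite[Theorems 2, 4 and 5]{BN}.
\item[(B2)] If $T$ is one of the tangles in a Reidemeister move, every degree zero homotopy self-equivalence of $[T]$ is homotopic to $\pm1$ \cite[Section 8]{BN}.
\end{itemize}

\begin{defn}
A \emph{chord} of $L$ is a smoothly embedded arc which meets $L$ exactly in its endpoints and is not tangent to $L$ there, together with a framing. A framing is a homotopy class, rel endpoints, of line fields in the normal bundle of the arc which at the endpoints are given by the tangent lines of $L$. A \emph{marking} $X$ is a finite set of disjoint chords. An \emph{edge} of $X$ is a component of the complement in $L$ of the endpoints of $X$, with either of its two orientations.
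\end{defn}

\begin{defn}
A \emph{chart} for $L$ is a diffeomorphism $\varphi$ of $S^3$ such that $\varphi(L)$ lies in $\R^3$ and the projection $\pi\colon\R^3\to\R^2$ gives a link diagram $D_\varphi$. We write $C(\varphi)=C(D_\varphi)$. The vertical segment over a crossing is framed by turning the lower tangent line counterclockwise to the upper one through an angle less than $\pi$. The preimages of these segments form a marking $X(\varphi)$ of $L$.

A chart $\varphi$ \emph{displays} $X$ if $X\subset X(\varphi)$. Let $\PP(L)$ be the set of all charts, preordered by $\varphi\le\psi$ if $X(\varphi)\subset X(\psi)$.
\end{defn}

By the tubular neighborhood theorem, a chord has a neighborhood modeled on a ball containing a standard crossing. This model is unique up to isotopy and the rotation group $\Z_2\times\Z_2$ of the crossing. These rotations preserve the horizontal disk and each of the two smoothings. Thus a chord can be regarded as a rigid four-valent vertex with its two smoothings labeled $0$ and $1$.

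\begin{lemma}\label{lem:extend}
Let $X$ be a marking and let $W$ be a finite union of chords, possibly meeting $X$ and each other. There is a chart $\psi$ displaying $X$ such that the chords of $X(\psi)\setminus X$ are disjoint from $W$.
\end{lemma}
\begin{proof}
Move model balls around the chords of $X$ to standard position over disjoint disks. Put the rest of the link in general position, fixing smaller neighborhoods of the chords. This gives a chart $\psi_0$ displaying $X$. Slide the endpoints of its other chords along $L$ off the finite set $W\cap L$, and then move their interiors off $W$ by general position. This is realized by a diffeomorphism $\theta$ of $(S^3,L)$ which is the identity near $X$. Take $\psi=\psi_0\theta^{-1}$.
\end{proof}

Topological properties of a preordered set always refer to its nerve.

\begin{prop}\label{prop:cone}
Let $F$ be a finite poset and let $\alpha\colon F\to\PP(L)$ preserve order. There are a chart $\omega$ and an order-preserving map $\alpha^+\colon F\to\PP(L)$ with
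\[
\alpha(a)\le\alpha^+(a)\ge\omega\qquad\text{for all }a\in F.
\]
Consequently $\PP(L)$ is contractible.
\end{prop}
\begin{proof}
Put $X_a=X(\alpha(a))$. By Lemma~\ref{lem:extend}, choose $\omega$ with chords disjoint from all the $X_a$. List the elements of $F$ in an order extending the partial order. We choose $\alpha^+(a)$ and a set $N_a$ of new chords by induction. Let $\alpha^+(a)$ display
\[
X_a\cup X(\omega)\cup\bigcup_{b<a}N_b ,
\]
with the set $N_a$ of its remaining chords disjoint from all the $X_b$, from $X(\omega)$ and from all previously chosen $N_b$. The displayed set is a marking by the earlier choices, so Lemma~\ref{lem:extend} applies. If $b<a$, then $X(\alpha^+(b))\subset X(\alpha^+(a))$, as required.

The inequalities give a null-homotopy of $\alpha$. A preordered set is equivalent to a poset, and a sphere in the nerve of a poset lies in the nerve of a finite subposet. Hence $\PP(L)$ is contractible.
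\end{proof}

Only Lemma~\ref{lem:extend} was used here. We will reuse the argument in other settings where that lemma holds.

Suppose that $\varphi$ and $\psi$ display $X$. A $\kk$-linear map $C(\varphi)\to C(\psi)$ is \emph{$X$-filtered} if its component from $v$ to $v'$ vanishes unless $v\cap X\subset v'\cap X$. The differentials are $X$-filtered. Let $\Hom_X(C(\varphi),C(\psi))$ be the complex of $X$-filtered maps which preserve the quantum grading.

Give each diagram the checkerboard coloring whose unbounded region is white. For a point $p$ away from the crossings, let $\mu_p$ multiply by $x$ the factor of the circle through $p$. If $p$ lies on an edge $e$, put
\[
x_e=\begin{cases}\mu_p,&\text{if the region to the left of $e$ at $p$ is black},\\ h-\mu_p,&\text{otherwise}.\end{cases}
\]

\begin{lemma}\label{lem:dots}
If $\psi$ displays $X$ and $e$ is an edge of $X$, the chain map $x_e$ on $C(\psi)$ is independent of $p$ up to $X$-filtered homotopy.
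\end{lemma}
\begin{proof}
This is the usual homotopy for moving a base point; compare \cite{HN}. Let $p,p'\in e$ be separated by one crossing $c\notin X$. Let $H$ be the reverse saddle at $c$, tensored with contraction by $c$. It is $X$-filtered, and it anticommutes with the terms of $d$ at other crossings. So $dH+Hd$ is the map of a tube joining the two arcs at $c$, which is $\mu_p+\mu_{p'}-h$. The colors to the left of $p$ and $p'$ are opposite.
\end{proof}

\begin{defn}
An \emph{$X$-equivalence} is an $X$-filtered chain map of bidegree zero which has an $X$-filtered inverse up to $X$-filtered homotopy, and which commutes with $x_e$ up to $X$-filtered homotopy for every edge $e$ of $X$.
\end{defn}

Composites and homotopy inverses of $X$-equivalences are $X$-equivalences. If $X\subset X'$, every $X'$-equivalence is an $X$-equivalence.

\begin{prop}\label{prop:exist}
If $\varphi$ and $\psi$ display $X$, there is an $X$-equivalence $C(\varphi)\to C(\psi)$.
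\end{prop}
\begin{proof}
The group $\Diff^+(S^3)$ is connected \cite{Cer}. Hence $D_\varphi$ and $D_\psi$, with the crossings of $X$ regarded as rigid vertices, represent isotopic rigid vertex graphs. By the Reidemeister theorem for such graphs \cite{Kau}, they are related by planar isotopies and the following moves:
\begin{enumerate}
\item a Reidemeister move involving no marked crossing;
\item passing a strand over or under a marked crossing;
\item turning a marked crossing over, which creates two opposite half twists on its two sides.
\end{enumerate}
The moves arise from the isotopy by general position, so they respect the labels of chords, smoothings and edges. For each move we find an equivalence of local brackets which is filtered with respect to the marked crossing, if there is one. This suffices. Indeed, its extension by the identity is $X$-filtered, as are the inverse and the homotopies. Also, every edge has a point outside the disk of the move, where the coloring is unchanged and $\mu_p$ commutes with the extension.

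For (1), use the Reidemeister map. For (2) and (3), let $T,T'$ be the two tangles and let $T_i,T_i'$ be their smoothings at the marked crossing. Up to shifts, $[T]$ and $[T']$ are the cones of the saddles
\[
s\colon[T_0]\to[T_1],\qquad s'\colon[T_0']\to[T_1'].
\]
Orient the four legs of the marked crossing alternately inwards and outwards, and the extra strand in (2) arbitrarily. The saddles are then oriented cobordisms. The move gives isotopies from $T_i$ to $T_i'$, and so equivalences $f_i\colon[T_i]\to[T_i']$. It carries the band of $s$ to the band of $s'$. By (B1), $f_1s\simeq\pm s'f_0$, and we choose the sign of $f_1$ to make this a plus. A homotopy completes $f_0,f_1$ to a triangular chain map $f\colon[T]\to[T']$.

The cone of $f$ has a two-step filtration, split in each degree, with contractible quotients. If $H$ is the sum of their contractions, then $dH+Hd=1+N$ with $N$ strictly triangular. Thus $H(1+N)^{-1}$ is a filtered contraction, and $f$ is a filtered homotopy equivalence.

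Finally, $f$ is homogeneous, because $T_0,T_1$ have the same crossing signs and so do $T_0',T_1'$. Its bidegree is zero, since the two diagrams have the same nonzero, finitely generated Khovanov homology.
\end{proof}

\begin{prop}\label{prop:rigid}
Let $\varphi\le\psi$ and $X=X(\varphi)$. Then $H^i\Hom_X(C(\varphi),C(\psi))=0$ for $i<0$, and the $X$-equivalence $C(\varphi)\to C(\psi)$ is unique up to sign and $X$-filtered homotopy.
\end{prop}
\begin{proof}
By Proposition~\ref{prop:exist} we may take $\psi=\varphi$. All crossings are now marked. Hence an $X$-filtered map of negative homological degree is zero, and one of homological degree zero preserves the summand of every state. This proves the first claim, and shows that there are no nonzero filtered homotopies.

An $X$-equivalence $f$ therefore commutes strictly with all the $\mu_p$. The quantum grading gives $f(1_v)=n_v1_v$ with $n_v\in\Z$. As $1_v$ generates its summand under $\kk$ and the $\mu_p$, the map $f$ is multiplication by $n_v$ on that summand. Saddle maps are nonzero, so adjacent states have the same $n_v$. Thus $f$ is an invertible integer.
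\end{proof}

To remove the sign we use a \emph{sign line}. This is an infinite cyclic group $\ell(\varphi)$ attached to each $D_\varphi$, on which homotopy classes of $\emptyset$-equivalences act functorially, with $\ell(-f)=-\ell(f)$. There are two useful choices.

\begin{ex}[The determinant line]
For a diagram with $n$ crossings, the graded Euler characteristic of $\kh(L)$ is
\[
\pm q^k\sum_v(-q)^{|v|}(q+q^{-1})^{r(v)}
\]
for some $k$. At $q=e^{i\pi/3}$ this is $\pm q^k(1-q)^n$, a unit in $\Z[e^{i\pi/3}]$. So some coefficient is odd, and some $\kh^{i,j}(L;\Z)$ has odd rank. Take the lexicographically first such $(i,j)$, and let $\ell(\varphi)$ be the top exterior power of $\kh^{i,j}(D_\varphi;\Z)/\text{torsion}$.
\end{ex}

\begin{ex}[The Lee line]\label{ex:lee}
Set $h=1$ and $t=0$, so that $A=\Z x\oplus\Z(1-x)$. Let $\Pi$ be the product of the idempotents $x_e$ over all edges of $X(\varphi)$ oriented like $L$. In any state other than the oriented smoothing, some circle receives both $x$ and $1-x$, so $\Pi$ vanishes. In the oriented smoothing, each circle receives only one of them. So the image $\ell(\varphi)$ of $\Pi$ is a direct summand of the complex of rank one. By Lemma~\ref{lem:dots}, on homology $\Pi$ is the product of the $x_e$ over the oriented components of $L$. Hence $\emptyset$-equivalences preserve its image.
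\end{ex}

Put $\tC(\varphi)=C(\varphi)\otimes\ell(\varphi)$. For $\varphi\le\psi$ choose an $X(\varphi)$-equivalence $f$ and set
\[
f_{\varphi\psi}=[f\otimes\ell(f)]\in H^0\Hom_{X(\varphi)}(\tC(\varphi),\tC(\psi)).
\]
Proposition~\ref{prop:rigid} gives the following.

\begin{cor}\label{cor:system}
The class $f_{\varphi\psi}$ is independent of $f$. It depends only on the two diagrams and on the correspondence between their marked crossings and edges. Moreover, $f_{\varphi\varphi}=1$ and $f_{\psi\omega}f_{\varphi\psi}=f_{\varphi\omega}$. Thus these data form a rigid system on $\PP(L)$ in the sense of Definition~\ref{defn:rigid}.
\end{cor}

\section{Equivariant Khovanov homology}\label{sec:equiv}

\subsection{Definition and invariance}

Let $\CC(L)=\Br(\PP(L))$ be the bar complex of this rigid system, as defined in the appendix. We use the determinant line unless stated otherwise.

\begin{thm}\label{thm:main}
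For every chart $\varphi$, the inclusion $\tC(\varphi)\to\CC(L)$ is a homotopy equivalence. Every diffeomorphism $g$ of $S^3$ induces an isomorphism of complexes $g_*\colon\CC(L)\to\CC(gL)$, with $(gg')_*=g_*g'_*$ and $1_*=1$. In particular, for any $G$-link $L$, the complex $\CC(L)$ is a complex of $\kk[G]$-modules. Its isomorphism class is invariant under equivariant diffeomorphisms, and so under equivariant ambient isotopies.
\end{thm}
\begin{proof}
The first statement follows from Proposition~\ref{prop:cone} and Lemma~\ref{lem:bar}(1). The chart $\varphi g^{-1}$ for $gL$ has the same diagram as the chart $\varphi$ for $L$, and $X(\varphi g^{-1})=gX(\varphi)$. By Corollary~\ref{cor:system}, the map $\varphi\mapsto\varphi g^{-1}$ and the identity maps of the complexes form an isomorphism of rigid systems. It induces $g_*$. The orientation of the link enters only through the grading, which symmetries preserve.
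\end{proof}

For a commutative ring $R$, put $\CC(L;R)=\CC(L)\otimes_\kk R$, where $h$ and $t$ act by zero.

\begin{defn}
The \emph{equivariant Khovanov homology} of a $G$-link $L$ with coefficients in an $R[G]$-module $M$ is
\[
\kh_G^{i,j}(L;M)=\Ext^i_{R[G]}\bigl(M,\CC^{*,j}(L;R)\bigr),
\]
where Ext is taken in the derived category.
\end{defn}

\begin{rem}\label{rem:signs}
If $G$ preserves the orientation of $L$, the Lee line can be used instead. The tensor product of the two sign lines is a local system on the contractible set $\PP(L)$. So the two versions of $\CC(L)$ differ by a character $\chi\colon G\to\{\pm1\}$. On equivariant homology this only replaces $M$ by $M\otimes\chi$.
\end{rem}

\subsection{Comparison with diagrammatic constructions}

\begin{prop}\label{prop:symmetric}
Suppose that $X(\varphi)$ is $G$-invariant. Then $\CC(L)$ is equivariantly quasi-isomorphic to $C(\varphi)$ with an action satisfying
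\[
g(1_v)=\pm1_{gv},\qquad g\,x_e=x_{ge}\,g .
\]
These conditions determine the chain map $g$ up to sign. If the Lee line is used, the sign is the one for which $g$ fixes that line pointwise.
\end{prop}
\begin{proof}
All charts in the orbit $O$ of $\varphi$ have the same marking. So $O$ is contractible, and $\Br(O)\to\CC(L)$ is an equivariant quasi-isomorphism. On $O$ there are no filtered maps of negative degree, so the $f_{\psi\psi'}$ are isomorphisms which compose strictly. Applying $f_{\psi\varphi}$ to the summands $\tC(\psi)$, and zero to all other summands, defines a quasi-isomorphism $\Br(O)\to\tC(\varphi)$. It is equivariant if $g$ acts by
\[
\tC(\varphi)=\tC(\varphi g^{-1})\xrightarrow{\ f_{\varphi g^{-1},\varphi}\ }\tC(\varphi).
\]
The formulas and the uniqueness follow from the proof of Proposition~\ref{prop:rigid}. The last claim holds because $f\otimes\ell(f)$ is the identity on $\ell\otimes\ell=\Z$.
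\end{proof}

\begin{cor}
For a periodic link with an invariant orientation, $\CC(L)$ formed with the Lee line is equivariantly quasi-isomorphic to the complex of \cite{Pol}. For a diagram invariant under a half turn about an axis in its plane, $\CC(L;\F_2)$ is equivariantly quasi-isomorphic to the Khovanov complex with the involution which permutes states and circles.
\end{cor}
\begin{proof}
In both cases $X(\varphi)$ is invariant, and the diagrammatic action satisfies the conditions of Proposition~\ref{prop:symmetric}. (In the second case $x_e=\mu_p$.) For a diagram made of $m$ copies of a tangle $T$, the generator in \cite[Section 2]{Pol} acts by the natural permutation map multiplied by $(-1)^{(m-1)n_-(T)}$. This factor is the sign of the permutation of the negative crossings, so the action fixes the Lee line.
\end{proof}

Theorem~\ref{thm:main} gives a \emph{transition map} $\tC(\varphi)\to\CC(L)\to\tC(\psi)$, well defined up to homotopy, for any two charts. It is $f_{\varphi\psi}$ when $\varphi\le\psi$.

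\begin{prop}\label{prop:movie}
Let $\varphi_s$ be a generic path of diffeomorphisms joining two charts. Up to sign and homotopy, the transition map from $\varphi_0$ to $\varphi_1$ is the map of the movie $D_{\varphi_s}$. In particular, a symmetry $g$ acts on $\kh(L)$, up to sign, as the trace of any isotopy of $S^3$ from the identity to $g$.
\end{prop}
\begin{proof}
Suppose first that all the $\varphi_s$ are charts, and fix $s_0$. Choose $\omega$ with chords disjoint from $X(\varphi_{s_0})$, and choose $\psi\ge\varphi_{s_0},\omega$. For $s$ near $s_0$ there is an isotopy $\theta_s$ of $(S^3,L)$ fixing $X(\omega)$ and taking $X(\varphi_{s_0})$ to $X(\varphi_s)$. The diagrams and correspondences in $\varphi_s\le\psi\theta_s^{-1}\ge\omega$ are constant up to planar isotopy. So the transition maps along the path are the identifications given by planar isotopy.

It remains to treat one Reidemeister move. By the first case, we may assume that it is supported in a ball over a disk, and that the chords of $\varphi_0$ and $\varphi_1$ in this ball are disjoint. Apply Lemma~\ref{lem:extend} and Proposition~\ref{prop:exist} inside the ball, rel boundary. We obtain $\psi\ge\varphi_0,\varphi_1$ for which both comparison maps come from equivalences of local brackets. By (B2), the transition map is the Reidemeister map up to sign.
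\end{proof}

\subsection{Action of the diffeomorphism group}

Let $\GG=\Diff^+(S^3,L)$ with the $C^\infty$ topology, and let $\GG^\delta$ be the same group made discrete. A \emph{local system of complexes} on a space is a functor from its fundamental $\infty$-groupoid to the derived $\infty$-category of graded $\kk$-modules. A homotopy coherent action of $\GG$ is a local system on $B\GG$.

\begin{thm}\label{thm:diff}
Every bundle over a space $Y$ with fiber $(S^3,L)$ and structure group $\GG$ determines a local system of complexes on $Y$ with fiber $\CC(L)$, compatibly with pullback. In particular, $\GG$ acts homotopy coherently on $\CC(L)$. The restriction to $\GG^\delta$ is the action of Theorem~\ref{thm:main}.
\end{thm}
\begin{proof}
Let $P$ consist of the pairs $(U,\varphi)$, where $U\subset Y$ is open and nonempty and $\varphi_y$, $y\in U$, is a continuous family of charts of the fibers whose image link is independent of $y$. Put $(U,\varphi)\le(V,\psi)$ if $V\subset U$ and $\varphi_y\le\psi_y$ for all $y\in V$, with a correspondence of crossings and edges independent of $y$. Corollary~\ref{cor:system} gives a rigid system on $P$. The assignment $a\mapsto\Br(P_{\le a})$ is a strict functor. Since $P_{\le a}$ is contractible, Lemma~\ref{lem:bar}(1) shows that it sends all arrows to quasi-isomorphisms. So it is a local system on the nerve $|P|$.

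We claim that $P_y=\{(U,\varphi):y\in U\}$ is contractible for every $y$. We may always shrink $U$, and correspondences of crossings and edges are locally constant. So by the proof of Proposition~\ref{prop:cone} it suffices to prove Lemma~\ref{lem:extend} for germs at $y$.

Trivialize the bundle near $y$. Consider finitely many families of chords, each coming from a family of charts, which are disjoint at $y$. The $i$th family is the image of a fixed chord under a continuous family $\theta^i_z\in\GG$ with $\theta^i_y=1$. Choose a metric in which $L$ is totally geodesic, and write $\theta^i_z=\exp\xi^i_z$ for $z$ near $y$. Let $\rho_i$ be cutoff functions with disjoint supports, equal to $1$ near the respective chords. For $z$ near $y$, the map $\theta_z=\exp\sum\rho_i\xi_z^i$ lies in $\GG$ and moves all these chords correctly. If $\psi$ is given by Lemma~\ref{lem:extend} at $y$, then $\psi\theta_z^{-1}$ is the required family, since disjointness is an open condition. This proves the claim.

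We now use \cite[Theorem A.3.1]{Lur}: for a diagram of open subsets of $Y$, if the indices of the sets containing $y$ form a weakly contractible category for every $y$, then the homotopy colimit is weakly equivalent to $Y$. We obtain
\[
Y\xleftarrow{\ \simeq\ }\hocolim_{(U,\varphi)\in P^{\mathrm{op}}}U\longrightarrow|P|,
\]
and hence a local system on $Y$. Given $\beta\colon Y'\to Y$, the same theorem applies to the nonempty sets $\beta^{-1}U$. Their homotopy colimit maps to the constructions for both $Y'$ and $Y$. This proves compatibility with pullback.

All these constructions commute strictly with bundle automorphisms. So an action of $\GG^\delta$ on the bundle gives a local system on the homotopy quotient of $Y$, compatibly with equivariant pullback. When $Y$ is a point, the inclusions $\Br(P_{\le a})\to\CC(L)$ identify it with the action of Theorem~\ref{thm:main}. The trivial bundle over $E\GG$, with the diagonal action, is an equivariant pullback both of this bundle and of the universal bundle over $B\GG$ with the trivial action. The homotopy quotient of $E\GG$ is $B\GG^\delta$, and the last claim follows.
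\end{proof}

For example, an action of a compact Lie group $G$ on $(S^3,L)$ has Borel groups $H^*(BG;\CC(L))$. Also, the Khovanov complexes form a local system on the space of all links in $S^3$.

\section{The skein spectral sequence}\label{sec:skein}

Let $G$ be finite and let $L$ be a $G$-link. Let $X$ be a finite set of disjoint parametrized balls, each meeting $L$ in a standard crossing. Assume that $G$ permutes them freely and respects the parametrizations. For $u\subset X$, let $L_u$ be obtained by the $1$-smoothing in the balls of $u$ and the $0$-smoothing in the others, and orient it arbitrarily. It is a $G_u$-link, where $G_u$ is the stabilizer of $u$.

\begin{thm}\label{thm:skein}
There are characters $\chi_u\colon G_u\to\{\pm1\}$ and, for each $R[G]$-module $M$, a spectral sequence converging to $\kh_G(L;M)$ whose $i$th column is
\[
E_1^{i}=\bigoplus_{u}\kh_{G_u}(L_u;M\otimes\chi_u).
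\]
Here $u$ runs over representatives of the orbits of $i$-element subsets of $X$, and each summand carries a grading shift depending only on $u$.
\end{thm}
\begin{proof}
Let $P\subset\PP(L)$ consist of the charts which put the balls in standard position over disjoint disks, with nothing else passing over or under them. This set is $G$-invariant. It is contractible by the proofs of Lemma~\ref{lem:extend} and Proposition~\ref{prop:cone}, with all new chords chosen outside the balls. So we may replace $\CC(L)$ by $\Br(P)$.

All maps in this rigid system are $X$-filtered, so $|v\cap X|$ defines a finite invariant filtration of $\Br(P)$. The associated graded complex is a sum of pieces indexed by $u\subset X$, and $G$ permutes the pieces.

Each $\varphi\in P$ is also a chart $\varphi_u$ for $L_u$. The piece of $\tC(\varphi)$ indexed by $u$ is a shift of $\tC(\varphi_u)\otimes\lambda(\varphi)$, where
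\[
\lambda(\varphi)=\Lambda^{\mathrm{top}}\Z^u\otimes\ell(\varphi)\otimes\ell(\varphi_u).
\]
An $X(\varphi)$-equivalence induces a homotopy equivalence on this piece, so the shift is independent of $\varphi$. The induced map is an $X(\varphi_u)$-equivalence, because smoothing preserves the checkerboard coloring. It follows that $\lambda$ is a local system on $P$. It is trivial, and $G_u$ acts on its sections by a character $\chi_u$.

The map $\varphi\mapsto\varphi_u$ now gives a $G_u$-equivariant map from the piece of $\Br(P)$ indexed by $u$ to a shift of $\CC(L_u)\otimes\chi_u$. It is a homotopy equivalence by the proof of Lemma~\ref{lem:bar}(1). So the $i$th quotient of the filtration is equivalent to the sum of the induced complexes $\operatorname{Ind}_{G_u}^G(\CC(L_u)\otimes\chi_u)$, suitably shifted. As in \cite{Pol}, apply $\Ext_{R[G]}(M,-)$ and Shapiro's lemma.
\end{proof}

\section{Equivariant cobordisms}\label{sec:cob}

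Let $G$ be finite, acting on $S^3\times[0,1]$ through the first factor. A \emph{$G$-cobordism} is a $G$-invariant oriented link cobordism which is a product near the ends. Isotopies are fixed near the ends. We work in either of two settings.
\begin{itemize}
\item[(a)] The group preserves the orientations of all links and surfaces, the ground ring is $\kk=\Z[h,t]$, and we use the Lee line.
\item[(b)] There is no such assumption, and $\kk$ is replaced by $\F_2[h,t]$.
\end{itemize}
In (b) we repeat the constructions with $\F_2$ in place of $\Z$ and without sign lines. The resulting complex receives a natural quasi-isomorphism from $\CC(L)\otimes\F_2$. We write the proofs for (a). Invariance of orientations is used only to make the sign lines equivariant, so they also cover (b).

\begin{thm}\label{thm:cob}
A $G$-cobordism $\Sigma$ from $L_0$ to $L_1$ induces a morphism
\[
\CC(\Sigma)\colon\CC(L_0)\to\CC(L_1)
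\]
of quantum degree $\chi(\Sigma)$ in the derived category of $\kk[G]$-modules. It depends only on the equivariant isotopy class of $\Sigma$, and $\CC$ preserves identities and composition. After forgetting $G$, it is the usual cobordism map up to sign.
\end{thm}

\begin{rem}
The assumption in (a) cannot be dropped. By Proposition~\ref{prop:symmetric}, a strong inversion of the unknot acts on $A$ by $1\mapsto1$ and $x\mapsto h-x$, up to a common sign. For neither sign are the birth and the death both equivariant.
\end{rem}

Call a cobordism \emph{tame} if its height function has countably many critical points.

\begin{lemma}\label{lem:tame}
Every $G$-cobordism is equivariantly isotopic to a tame one. Two equivariantly isotopic tame $G$-cobordisms are equivariantly isotopic through tame ones.
\end{lemma}
\begin{proof}
Parametrize the surfaces equivariantly and perturb only the height coordinate, by small invariant functions. Let $S$ be one of the finitely many orbit-type strata of the surface, so that $S/G$ is a manifold. A generic function on $S/G$ has isolated critical points. So does every member of a generic one-parameter family, where they are of Morse or birth-death type. Over a compact set these genericity conditions are open and dense. A compactly supported function on $S/G$ extends to an invariant function on the surface by means of an invariant tubular neighborhood. By Baire's theorem we can therefore impose the conditions on all strata at once; for an isotopy we do so at interior parameters, keeping its two ends. A critical point of the height is also critical on its stratum, so there are countably many.
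\end{proof}

Fix an isotopy $\Sigma_s$, $s\in[0,1]$, of tame $G$-cobordisms. For $w=(s,\tau)\in[0,1]^2$, let $L_w$ be the slice of $\Sigma_s$ at height $\tau$. Call $w$ \emph{regular} if $\tau$ is a regular value of the height on $\Sigma_s$. The regular points form an open set which is dense in every vertical line. A \emph{path} will mean a concatenation of segments with regular endpoints, each of which is either vertical and directed upwards, or horizontal and entirely regular.

\begin{defn}
A \emph{flat chart} over a relatively open rectangle $U\subset[0,1]^2$ is a smooth family of diffeomorphisms $\varphi_w$, $w\in U$, with $\varphi_w(L_w)\subset\R^3$ and the following property. On the part of each $\Sigma_s$ lying over $U$, the map
\[
(y,\tau)\mapsto(\pi\varphi_{s,\tau}(y),\tau)
\]
is an immersion, and its only multiple points are double points at which two smooth arcs of a slice cross transversally, away from critical points of the height.
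\end{defn}

These conditions are open in $w$. The crossings form a finite covering of $U$, necessarily trivial, so they give smooth families of chords $X(\varphi_w)$. Put $\varphi\le\psi$ if $X(\varphi_w)\subset X(\psi_w)$ throughout $U$. For regular $w$, the map $\varphi_w$ is a chart for $L_w$.

Let $\gamma$ be a path in $U$ from $w$ to $w'$. Smoothing the crossings along $\gamma$ according to a state $v$ gives a surface $S_v$. The TQFT maps of these surfaces form a chain map $Z_\varphi(\gamma)\colon C(\varphi_w)\to C(\varphi_{w'})$.

For the oriented state, $S_v$ is oriented, and each component has a constant color on its left. Set $h=1$, $t=0$ and decorate each component with $x$ or $1-x$ according to this color, as in Example~\ref{ex:lee}. The Frobenius algebras $\Z x$ and $\Z(1-x)$ have structure constants $\pm1$. So the decorated surface gives an isomorphism $\ell(\gamma)$ of Lee lines. Put $\tZ_\varphi(\gamma)=Z_\varphi(\gamma)\otimes\ell(\gamma)$.

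These maps respect concatenation. The two paths around a rectangle in $U$ with regular horizontal sides give the same map, because their surfaces are isotopic rel boundary.

\begin{lemma}\label{lem:commute}
If $\varphi\le\psi$ are flat charts over $U$, then
\[
f_{\varphi_{w'}\psi_{w'}}\,\tZ_\varphi(\gamma)\simeq\tZ_\psi(\gamma)\,f_{\varphi_w\psi_w}
\]
by an $X(\varphi)$-filtered homotopy.
\end{lemma}
\begin{proof}
The statement does not involve $G$, and it is compatible with concatenation. Along a segment of regular points it follows from Corollary~\ref{cor:system}. On a vertical segment, perturb the height near its critical set to a Morse function with distinct critical values. A small perturbation changes neither the chords nor the maps in the statement. So we may assume that $\gamma$ is a short segment containing one birth, death or saddle.

Let $g=f^{-1}_{\varphi_{w'}\psi_{w'}}\tZ_\psi f_{\varphi_w\psi_w}$. This is a filtered chain map between complexes in which all crossings are marked. So it is a sum of maps $g_v$, one for each state. Let $p$ be a point which persists along $\gamma$, away from the chords and the critical point. Then $g$ commutes with $\mu_p$ up to filtered homotopy, and hence strictly. Every circle of every state has such a point, except for a circle which is born or dies.

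We claim that $g_v=n_v(\tZ_\varphi)_v$ for an integer $n_v$.
\begin{itemize}
\item If $S_v$ is a birth or a merge, $g_v(1_v)$ has top quantum degree, so it is a multiple of $1_v$.
\item If $S_v$ is a split, choose points $p,p'$ on the two new circles. Then $g_v(1_v)$ is killed by $\mu_p-\mu_{p'}$. The kernel of this operator is the image of $\Delta$. By degree, $g_v(1_v)$ is an integer multiple of $\Delta(1_v)$.
\item If $S_v$ is a death and $p_0$ is on the dying circle, then by degree $g_v(1_v)=0$ and $g_v(\mu_{p_0}1_v)$ is a multiple of $1_v$.
\end{itemize}
In each case these values and the persistent $\mu_p$ determine $g_v$, which proves the claim.

The composite of $(\tZ_\varphi)_v$ with a saddle of the differential comes from a surface without closed components. It is nonzero, as one sees on $x\otimes\dots\otimes x$ at $h=1$, $t=0$. Hence adjacent states have the same $n_v$, and $g=n\tZ_\varphi$.

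Finally, pass to homology at $h=1$, $t=0$, where the image of $\Pi$ is $\ell\otimes\ell=\Z$. The comparison maps commute with $\Pi$ and induce the identity of $\Z$. The maps $\Pi\tZ_\varphi$ and $\Pi\tZ_\psi$ also induce the identity of $\Z$. Indeed, every component of the surface meets the boundary, so the idempotents at the two ends supply the decorations which define $\ell(\gamma)$. Therefore $n=1$.
\end{proof}

\begin{lemma}\label{lem:patch}
Let $w\in[0,1]^2$ and $r\ge1$. Let $\alpha$ be an equivariant order-preserving map from a finite $G$-poset $F$, possibly empty, to the set of germs of flat charts at $w$. Then $\alpha$ extends to such a map on a finite $r$-connected $G$-poset containing $F$.
\end{lemma}
\begin{proof}
We first prove Lemma~\ref{lem:extend} for these germs. Let $X_z$, for $z$ near $w$, be a smooth family of markings with endpoints away from the critical points. Let $K$ be the critical set in the slice $L_w$. The projection $\Sigma_s\to S^3$ is injective on the slice and is an immersion near $K$. So it embeds a small neighborhood $N$ of $K$, with image disjoint from $X_w$ and from the part of the slice outside $N$. As $K$ is compact and countable, we can take $N$ to be a finite union of disjoint disks with boundaries transverse to the slice.

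Treat these disks as additional vertices in the proof of Lemma~\ref{lem:extend}, and place them horizontally with nothing over or under them. The resulting $\psi$ displays $X_w$ and satisfies the conditions for a flat chart at $w$. Its new chords avoid any prescribed finite union of chords. Choose a smooth family of diffeomorphisms $\theta_z$ of $S^3$, with $\theta_w=1$, taking the arcs of $X_w$ to those of $X_z$. By openness, $\psi\theta_z^{-1}$ is the required germ.

The proof of Proposition~\ref{prop:cone} now extends $\alpha$, non-equivariantly, from $F=F\times\{0\}$ to the contractible poset
\[
(F\times\{0<1\})\cup\{*\},\qquad *<(a,1)\text{ for all }a\in F.
\]
Take the $G$-translates of this extension and glue them along $F$. The result is a finite $G$-poset, to which $\alpha$ extends equivariantly. It has the homotopy type of the join $G*|F|$. Each repetition of this step raises the connectivity by at least one.
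\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cob}]
Finitely many flat charts cover the square. So there is an $n\ge0$ such that the homology of $\CC(L_w)$ lies in degrees $[-n,n]$ for all regular $w$. A \emph{patch} consists of a rectangle $U$, a finite $(2n+1)$-connected $G$-poset $F$, and an equivariant order-preserving map $a\mapsto\varphi^a$ from $F$ to the flat charts over $U$. By Lemma~\ref{lem:patch}, every point lies in a patch.

For regular $w\in U$, pull the rigid system of $L_w$ back to $F$, and call its bar complex $B_w$. By Lemma~\ref{lem:bar}(1), the equivariant map $B_w\to\CC(L_w)$ is an isomorphism on homology in degrees at least $-n$. So $\CC(L_w)$ is identified, in the derived category of $\kk[G]$-modules, with the canonical truncation of $B_w$ to these degrees.

Let $\gamma$ be a path in $U$ from $w_0$ to $w_1$. Define a system on $F\times\{0<1\}$ as follows. Put $\tC(\varphi^a_{w_i})$ at $(a,i)$, with a quantum shift which gives $\tZ$ degree zero. Use $X(\varphi^a)$-filtered maps out of $(a,i)$. On each copy of $F$ keep the given classes, and to $(a,0)\le(b,1)$ assign the class of $f_{\varphi^a\varphi^b}\tZ_{\varphi^a}(\gamma)$. The classes compose correctly by Lemma~\ref{lem:commute}. Every target is $X(\varphi^a)$-equivalent to a complex whose only crossings are those of $X(\varphi^a)$. So there is no negative cohomology, as in Proposition~\ref{prop:rigid}, and the system is rigid.

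Lemma~\ref{lem:bar}(2) gives equivariant maps
\[
B_{w_0}\longrightarrow\Br(F\times\{0<1\})\xleftarrow{\ \simeq\ }B_{w_1}.
\]
After truncation they define $\Phi(\gamma)\colon\CC(L_{w_0})\to\CC(L_{w_1})$. The same construction on $F\times\{0<1<2\}$ shows that $\Phi$ respects concatenation. If the links and charts are constant along $\gamma$, projection to $F$ shows that $\Phi(\gamma)=1$. By naturality of the bar complex, $\Phi(\gamma)$ is unchanged when $F$ is enlarged.

Suppose that two patches, with posets $F_1$ and $F_2$, contain a point $w$, regular or not. Lemma~\ref{lem:patch} applied to $F_1\sqcup F_2$ gives a common enlargement near $w$. So they define the same $\Phi$ on paths near $w$. By subdivision at regular points, they agree on every path in their intersection. Thus $\Phi(\gamma)$ is well defined for all paths in the square. It is independent of $n$, since a patch for a larger $n$ is also a patch for a smaller one. Put
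\[
\CC(\Sigma_s)=\Phi(\{s\}\times[0,1]).
\]
Only the restrictions of the charts to this line enter, and the same comparison of patches works on the line alone. So the morphism depends only on $\Sigma_s$.

Fix $s_0$ and choose regular heights $0=\tau_0<\dots<\tau_k=1$ such that each $\{s_0\}\times[\tau_i,\tau_{i+1}]$ lies in a patch. For $s$ near $s_0$, the rectangles between $s_0$ and $s$ with these heights lie in the same patches and have regular horizontal sides. The two paths around each rectangle have the same $\tZ$, and so the same $\Phi$. Along the top and bottom of the square the link is constant, so we may use constant charts and $\Phi=1$. Hence $\CC(\Sigma_s)$ is locally constant in $s$, and so constant. By Lemma~\ref{lem:tame}, $\CC(\Sigma)$ is well defined on equivariant isotopy classes. The statements about identities and composition follow from those for $\Phi$.

For the last claim take $G$ trivial, so that a single flat chart is a patch. On a Morse move of a movie, $\Phi$ is then the usual map up to sign. On the trace of an ambient isotopy $\theta_\tau$, the flat chart $\varphi\theta_\tau^{-1}$ shows that $\Phi=(\theta_1)_*$. This is the movie map up to sign by Proposition~\ref{prop:movie}.
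\end{proof}

\section{Torus knots and free periods}\label{sec:ex}

\begin{ex}
The torus knot $T(a,b)$ is an orbit of the circle action $z\cdot(z_1,z_2)=(z^az_1,z^bz_2)$. The subgroup $\Z_m$ is a period when $m$ divides $a$ or $b$, and a free period when $m$ is prime to $ab$. The circle has no nontrivial homomorphism to $\{\pm1\}$, so the two sign lines give the same action. By Theorem~\ref{thm:diff}, $\Z_m$ acts trivially on $\kh(T(a,b);R)$ for every $R$. Hence, for $d\mid m$ and a primitive $d$th root of unity $\xi_d$,
\[
\kh_{\Z_m}(T(a,b);\Q(\xi_d))=\begin{cases}\kh(T(a,b);\Q),&d=1,\\0,&d>1.\end{cases}
\]
This extends to all torus knots the rational computations for the knots $T(n,2)$ and $T(n,3)$ in \cite{Pol}. As it concerns only homology, it can also be approached through \cite{MWW}.
\end{ex}

The next application needs the action on the complex. Let $p$ be a prime and let $\Z_p$ act freely on $S^3$, with quotient a lens space. For a link $K$ in the quotient, with preimage $L$, consider the Tate hypercohomology
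\[
\widehat{\kh}{}^n(K)=\widehat H^n(\Z_p;\CC(L;\F_p)).
\]

\begin{cor}
The groups $\widehat{\kh}{}^n(K)$ are isotopy invariants of $K$, with the following properties.
\begin{enumerate}
\item If $K_0,K_1$ are the smoothings of a crossing of $K$, there is a long exact sequence, with grading shifts omitted,
\[
\cdots\to\widehat{\kh}(K_1)\to\widehat{\kh}(K)\to\widehat{\kh}(K_0)\to\widehat{\kh}(K_1)\to\cdots .
\]
\item For every $n$ we have $\dim\widehat{\kh}{}^n(K)\le\dim\kh(L;\F_p)$.
\item If $K$ lies in a ball, then $\widehat{\kh}{}^n(K)\cong\bigoplus_i\kh^{i}(K;\F_p)$ for every $n$, with quantum degrees multiplied by $p$.
\end{enumerate}
\end{cor}
\begin{proof}
An ambient isotopy of $K$ lifts to an equivariant one of $L$, so invariance follows from Theorem~\ref{thm:main}. For (1), use the filtration in the proof of Theorem~\ref{thm:skein} for the $p$ lifts of the crossing. Its quotients for $0<i<p$ are induced from the trivial group, so their Tate cohomology vanishes. For (2), use the hypercohomology spectral sequence and the inequality $\dim\widehat H^i(\Z_p;V)\le\dim V$.

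For (3), take a chart which shows $p$ identical diagrams of $K$ side by side and has an invariant marking. Sign characters of $\Z_p$ are trivial over $\F_p$. By Proposition~\ref{prop:symmetric}, $\CC(L;\F_p)$ is equivalent to the $p$th tensor power of the Khovanov complex of $K$ with the cyclic action, and so to $\kh(K;\F_p)^{\otimes p}$. Choose a homogeneous basis of $\kh(K;\F_p)$. The constant tensors span trivial modules, and the other tensors span free modules. Each trivial module contributes one dimension in every degree.
\end{proof}

\appendix

\section{Rigid systems of complexes}

\begin{defn}\label{defn:rigid}
A \emph{rigid system} on a preordered set $P$ consists of the following data.
\begin{enumerate}
\item Bounded complexes $C_a$, $a\in P$, of finitely generated free graded $\kk$-modules.
\item For $a\le b$, a subcomplex $\mathcal H(a,b)$ of the complex of $\kk$-linear maps $C_a\to C_b$ of quantum degree zero. These subcomplexes contain the identities, are closed under composition, and have no cohomology in negative degrees.
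\item Classes $f_{ab}\in H^0\mathcal H(a,b)$ with $f_{aa}=1$ and $f_{bc}f_{ab}=f_{ac}$.
\end{enumerate}
\end{defn}

Let $\KK(a,b)$ agree with $\mathcal H(a,b)$ in negative degrees, vanish in positive degrees, and have
\[
\KK^0(a,b)=\{(z,k)\in\mathcal H^0(a,b)\times\Z:\ dz=0,\ [z]=kf_{ab}\}.
\]
The differential from degree $-1$ is $y\mapsto(dy,0)$. These are bounded complexes of free abelian groups. They form a differential graded category which acts on the $C_a$. The maps $\varepsilon\colon\KK(a,b)\to\Z$, $(z,k)\mapsto k$, respect composition. They are quasi-isomorphisms by (2).

The \emph{bar complex} $\Br(P)$ is the direct sum total complex of the simplicial object
\[
n\longmapsto\bigoplus_{a_0\le\dots\le a_n}\KK(a_{n-1},a_n)\otimes\dots\otimes\KK(a_0,a_1)\otimes C_{a_0}.
\]
The face $d_0$ is the action on $C_{a_0}$, the inner faces are compositions, and $d_n$ applies $\varepsilon$ to the leftmost factor. The construction is strictly functorial for isomorphisms of rigid systems. An order-preserving map $F\to P$ induces a rigid system on $F$ and a map $\Br(F)\to\Br(P)$.

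\begin{lemma}\label{lem:bar}
\leavevmode
\begin{enumerate}
\item Suppose that all the $f_{ab}$ are quasi-isomorphisms. If $P$ is contractible, every inclusion $C_a\to\Br(P)$ is a homotopy equivalence. If $P$ is $r$-connected with $r\ge1$, and $H^j(C_a)=0$ for $j>N$, the inclusion is an isomorphism on $H^j$ for $j>N-r$.
\item If $P=F\times\{0<\dots<m\}$, the map $\Br(F\times\{m\})\to\Br(P)$ is a quasi-isomorphism.
\end{enumerate}
\end{lemma}
\begin{proof}
The filtration by simplicial degree is exhaustive and bounded below. Since the maps $\varepsilon$ are quasi-isomorphisms, it gives a convergent spectral sequence
\[
E^2_{n,j}=H_n\bigl(P;\,a\mapsto H^j(C_a)\bigr)\Longrightarrow H^{j-n}(\Br(P)).
\]
In (1) the coefficients form a local system on a simply connected space. So $E^2_{0,j}=H^j(C_a)$ and $E^2_{n,j}=0$ for $0<n\le r$. All remaining terms have total degree less than $N-r$. This proves the statements about homology. The filtration is split in each degree, and its quotients are sums of bounded free complexes. So $\Br(P)$ is homotopically projective, and a quasi-isomorphism $C_a\to\Br(P)$ is a homotopy equivalence.

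In (2) the inclusion has the left adjoint $(a,i)\mapsto(a,m)$. It is therefore cofinal, and it induces an isomorphism on $E^2$.
\end{proof}

\end{document}
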